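\documentclass[11pt]{article}
\usepackage{times,amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\N{\mathcal{N}}
\def\H{\mathcal{H}}
\def\one{\mathbf{1}}

\begin{document}

\begin{center}
{\Large\bf Nonparametric estimation of dynamics of networks\\[2pt] from a bounded number of trajectories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider $d$ coupled differential equations in which each rate of change is a sum of a few unknown functions of single coordinates. The data are noisy measurements along finitely many trajectories with unknown initial states. These trajectories fill a null set, and existing theory for the model assumes, rather than proves, that they separate the components. Under a non-separability condition on the vector field, we show that $N\asymp\log d$ randomly started trajectories determine every component, with high probability. For $p$ times differentiable components, $n$ measurements along these trajectories give pointwise error of order $(\log d/n)^{p/(2p+3)}$. The number of trajectories need not grow with $n$. Both the rate and the order of $N$ are optimal, and for fixed $d$ the rate is that of a single monotone equation. We also show that one sufficiently dense trajectory of finite length determines a sufficiently smooth system at a polynomial rate.
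\end{abstract}

\section{Introduction}

Interacting genes, neurons and species are commonly described by differential equations whose form is not known. A widely used nonparametric model is the sparse additive system
\begin{equation}\label{eq:system}
X_j'(t)=g_{j0}+\sum_{k\in S_j}g_{jk}(X_k(t)),\qquad j=1,\ldots,d .
\end{equation}
The function $g_{jk}$ describes how coordinate $k$ acts on coordinate $j$, and the sets $S_j$ of parents form the network. An experiment records one solution, with noise, over a finite time interval. We ask whether a fixed number of experiments determines the functions $g_{jk}$, and how accurately.

For one monotone equation with a $p$ times differentiable right side, Paul, Peng and Burman (2014) obtained the rate $n^{-p/(2p+3)}$ from $n$ measurements. For an unstructured field in $\R^d$ the rate is $n^{-p/(2p+2+d)}$, and the trajectories must fill the region more and more densely as $n$ grows (Sch\"otz, 2024; Sch\"otz and Siebel, 2024; see also Henneuse, 2025). Without structure or analyticity, finitely many trajectories of finite length determine nothing off those trajectories (Shumaylov et al., 2025).

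The model (\ref{eq:system}) was proposed to avoid these difficulties (Wu et al., 2014; Henderson and Michailidis, 2014), and its methodology is well developed (Chen, Shojaie and Witten, 2017; Zhang, Nanshan and Cao, 2022; Dai and Li, 2022; Niranda, McKenney and Fu, 2026). However, the theory of additive regression (Stone, 1985; Raskutti, Wainwright and Yu, 2012) relies on covariates that have a joint density. Here they lie on finitely many curves, whatever the sample size. The difficulty is real. If $X_k$ is strictly monotone along a single observed trajectory, the identity used by Paul, Peng and Burman gives $X_j'=(X_j'\circ X_k^{-1})(X_k)$ for every $j$. The data are then explained exactly by a network in which $k$ drives everything.

Our starting point is that, along a trajectory, equation (\ref{eq:system}) can be solved for one component in terms of the others. Those others are composed with the maps that send the value of one coordinate to the simultaneous values of the remaining ones. Suppose that no two coordinates have velocities whose ratio separates into a product. We show that the axes can then be rescaled, and pieces of trajectories chosen, so that all these maps are contractions. Iterating the equation produces a branching recursion, which could amplify noise exponentially. But contraction makes distinct branches transversal as functions of the initial states, so that their contributions are nearly orthogonal.

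This leads to three results.
\begin{itemize}
\item[(i)] With $N\ge C\log d$ randomly started trajectories, the system is identifiable with high probability. It can be estimated at the rate $(\log d/n)^{p/(2p+3)}$, simultaneously over all equations (Theorem \ref{thm:main} and Corollary \ref{cor:main}). For fixed $d$, a fixed number of experiments gives the one-dimensional rate with no logarithmic loss.
\item[(ii)] Neither the rate nor the order $\log d$ of the number of experiments can be improved (Theorem \ref{thm:lower}).
\item[(iii)] For sufficiently smooth systems, every sufficiently dense finite design gives identifiability and a polynomial rate. The design may be a single trajectory. Here the non-separability condition cannot be dropped (Theorem \ref{thm:single} and Remark \ref{rem:flat}).
\end{itemize}

The closest earlier works are Chen, Shojaie and Witten (2017) and Dai and Li (2022). The former prove consistent network recovery under eigenvalue and irrepresentability conditions on integrated basis functions along the trajectory (their Assumptions 4 and 5). These conditions are imposed in order to exclude concurvity (Buja, Hastie and Tibshirani, 1989). The latter allow pairwise interactions and prove rate and selection results, while identifiability of the components is monitored by collinearity indices. To our knowledge, identifiability of (\ref{eq:system}) from finitely many trajectories has not previously been derived from conditions on the vector field. Matrix concentration (Tropp, 2012) does not settle it: it controls a sieve of dimension $M$ when $N\gtrsim\log M$, whereas we need all resolutions with $N$ fixed.

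Several of our tools are borrowed. The estimator combines the weak form of the equation (Brunel, Clairon and d'Alch\'e-Buc, 2014; Hall and Ma, 2014) with minimax linear weights (Donoho, 1994) and a comparison rule in the manner of Lepski (1990). Transversality comes from fractal geometry (Pollicott and Simon, 1995; Peres and Solomyak, 1996; Peres and Schlag, 2000). The rescaling of the axes uses a vanishing discount argument of the kind found in nonlinear Perron--Frobenius theory (cf.\ Gaubert and Gunawardena, 2004). Following level sets from one coordinate to another is classical in the study of sums of univariate functions (Sternfeld, 1989; Pinkus, 2015).

Section \ref{sec:model} describes the model and the estimator. The results are stated in Section \ref{sec:theory} and proved in Section \ref{sec:proofs}, with three technical arguments left to the Appendix. Section \ref{sec:appl} gives applications, and Section \ref{sec:discussion} treats optimality.

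\section{Model}\label{sec:model}

Let $d\ge2$, and write $g_j(x)=g_{j0}+\sum_{k\in S_j}g_{jk}(x_k)$. We normalize $g_{jk}(0)=0$ and put $g_{jk}=0$ for $k\notin S_j$. The trajectories and the observations are
\begin{equation}\label{eq:model}
X_i'(t)=g(X_i(t)),\quad X_i(0)=\theta_i,\qquad Y_{iv}=X_i(v/m)+\varepsilon_{iv},
\end{equation}
for $t\in[0,1]$, $i=1,\ldots,N$ and $v=0,\ldots,m$. We take $m$ even and put $n=Nm$. The initial states $\theta_i$ and the sets $S_j$ are unknown. The goal is to estimate $g$ on $[0,1]^d$.

Fix an integer $p\ge2$. For $S\subset\{1,\ldots,d\}$, let $\F_S$ be the space of functions $f(x)=f_0+\sum_{k\in S}f_k(x_k)$ with $f_k\in C^p(\R)$, $f_k(0)=0$ and
\[
\|f\|_\F:=|f_0|+\sum_{k\in S}\max_{0\le r\le p}\|f_k^{(r)}\|_\infty<\infty .
\]
The estimator uses $p$, a bound $s$ on the number of parents, and the bandwidth
\begin{equation}\label{eq:h}
h_n=\{\log(2d)/n\}^{1/(2p+3)} .
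\end{equation}

We first smooth the trajectories. Divide $[0,1]$ into $\lceil (m/\log(nd))^{1/(2p+3)}\rceil$ equal bins. On each bin, fit a polynomial of degree $p$ by least squares to each coordinate of the $Y_{iv}$ with $v$ odd. Call the result $\widehat X_i$.

We next fit each candidate set of parents. Let $\nu_i$ be a step function with value $\nu_{iv}$ on $[2(v-1)/m,2v/m)$, for $1\le v\le m/2$, and put $\nu_{i0}=\nu_{i,m/2+1}=0$. Define
\[
|\nu|_0^2=\frac1N\sum_i\int_0^1\nu_i^2,\qquad
|\nu|_1^2=\frac{m}{2N}\sum_i\sum_{v=0}^{m/2}(\nu_{i,v+1}-\nu_{iv})^2 .
\]
For $x\in[0,1]^d$ and $|S|\le 2s$, let $\widehat\nu$ be the minimizer, of least Euclidean norm, of the convex function
\begin{equation}\label{eq:crit}
\mathcal R_{S,x}(\nu)=\sup_{f\in\F_S,\ \|f\|_\F\le1}\Big|\frac1N\sum_i\int_0^1\nu_i\,f(\widehat X_i)\,dt-f(x)\Big|+h_n^{p+1/2}\big(|\nu|_0+h_n|\nu|_1\big).
\end{equation}
The observations with even index then give
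\begin{equation}\label{eq:gS}
\widehat g_j^S(x)=\frac1N\sum_i\sum_{v=1}^{m/2}\widehat\nu_{iv}\,(Y_{i,2v,j}-Y_{i,2v-2,j}).
\end{equation}

Finally, we set $\widehat g_j(x)=\widehat g_j^{\widehat S}(x)$, where $\widehat S$ is the first minimizer over $|S|\le s$ of
\begin{equation}\label{eq:select}
\max_{|S'|\le s}\big|\widehat g_j^{S\cup S'}(x)-\widehat g_j^S(x)\big| .
\end{equation}
With $e_k$ the $k$th unit vector, the components are estimated by $\widehat g_{jk}(a)=\widehat g_j(ae_k)-\widehat g_j(0)$. For fixed $s$, the number of convex programs at each point is polynomial in $d$. No starting value is needed.

\section{Consistency}\label{sec:theory}

\subsection{Assumptions}

For $x,z\in\R^d$, let $z^{(k)}$ be $z$ with its $k$th coordinate replaced by $x_k$. For a closed cube $V$ with sides parallel to the axes, and $k\ne l$, put
\[
\Delta_{kl}(V)=\max_{x,z\in V}\big|g_k(x)g_k(z)g_l(z^{(k)})g_l(z^{(l)})-g_l(x)g_l(z)g_k(z^{(k)})g_k(z^{(l)})\big| .
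\]
Let $D$ be a bounded open interval containing $[0,1]$.
\begin{itemize}
\item[{\bf A1}] For every $j$, $|S_j|\le s$, $g_j\in\F_{S_j}$ and $\|g_j\|_\F\le B$.
\item[{\bf A2}] For every $k$ and $a\in[0,1]$, $\max\{|g_k(x)|:x\in[0,1]^d,\ x_k=a\}\ge\gamma_0>0$.
\item[{\bf A3}] For all $k\neq l$ and every cube $V\subset[0,1]^d$ of side $\rho>0$, $\Delta_{kl}(V)\ge\gamma(\rho)>0$.
\item[{\bf A4}] The $\theta_i$ are i.i.d. The conditional law of each coordinate of $\theta_i$, given the others, dominates $c_0>0$ times Lebesgue measure on $D$.
\item[{\bf A5}] The vectors $\varepsilon_{iv}$ are independent of each other and of the initial states, and $\E e^{\lambda\varepsilon_{ivj}}\le e^{\lambda^2\sigma^2/2}$ for all real $\lambda$.
\end{itemize}

Assumption {\bf A2} says that every level of every coordinate can be crossed. Assumption {\bf A3} is the non-separability condition. We have $\Delta_{kl}(V)=0$ if $g_k$ or $g_l$ vanishes on $V$. If neither has a zero in $V$, then $\Delta_{kl}(V)=0$ exactly when $g_k/g_l$ is a function of $x_k$ times a function of $x_l$. For one fixed system, {\bf A3} therefore holds for some $\gamma$ if and only if none of these degeneracies occurs on an open set. For analytic $g$ it suffices that $\Delta_{kl}([0,1]^d)>0$ for every pair. In the plane, the condition says that the web formed by the coordinate lines and the trajectories is nowhere hexagonal (Blaschke and Bol, 1938). Section \ref{sec:appl} verifies {\bf A2} and {\bf A3}, uniformly in $d$, for a large class of networks.

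No monotonicity of the trajectories, stability or mixing is assumed, and there is no eigenvalue condition. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $p,s,B,\gamma_0,\gamma,D,c_0$ and $\sigma$. In particular, they do not depend on $d$, $N$ or $m$.

The following standard bound is proved in Appendix A.

\begin{lemma}\label{lem:pilot}
Suppose that {\bf A1} and {\bf A5} hold and $m\ge C\log(nd)$. With probability at least $1-1/n$,
\[
\max_{i,k}\|\widehat X_{ik}-X_{ik}\|_\infty\le\delta_n:=C\{\log(nd)/m\}^{(p+1)/(2p+3)} .
\]
If also $\log(2d)\le N\le m^{1/(2p+3)}$, then $\delta_n\le Ch_n^{p+1/2}$.
\end{lemma}

\subsection{Rate of convergence}

We begin by measuring how well the trajectories determine an additive function. For $0<h\le1$, put
\[
\|\nu\|_h^2=\|\nu\|_2^2+h^2\|\nu'\|_2^2,\qquad
\|u\|_{h,*}=\sup\Big\{\int_0^1u\nu:\ \nu\in H^1_0[0,1],\ \|\nu\|_h\le1\Big\}.
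\]
For $x\in[0,1]^d$, let $Z_S(x,h)$ be the smallest $Z$ such that
\begin{equation}\label{eq:stab}
|f(x)|\le Z\Big\{h^p\|f\|_\F+h^{-1/2}\Big(\frac1N\sum_{i=1}^N\|f\circ X_i\|_{h,*}^2\Big)^{1/2}\Big\}\qquad\text{for all }f\in\F_S .
\end{equation}
It is a measurable function of the initial states, and it is at most $h^{-p}$. For a single monotone equation, kernel smoothing shows that $Z$ stays bounded as $h\to0$. The next result says that a network is no more ill-posed than that.

\begin{proposition}\label{prop:stab}
Suppose that {\bf A1}--{\bf A4} hold and $N\ge C\log(2d)$. There is an event $\mathcal E_0$, determined by the initial states, with $\P(\mathcal E_0)\ge1-e^{-cN}$ and the following property. For every $h\in(0,1]$ and every set $\mathcal X\subset[0,1]^d$ of at most $2d$ points,
\[
\E\Big[\one_{\mathcal E_0}\max_{|S|\le2s}\max_{x\in\mathcal X}Z_S(x,h)^2\Big]\le C .
\]
\end{proposition}

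Our main result follows from this.

\begin{theorem}\label{thm:main}
Suppose that {\bf A1}--{\bf A5} hold and that
\[
C\log(2d)\le N\le m^{1/(2p+3)} .
\]
There is an event $\mathcal E$ with $\P(\mathcal E)\ge1-e^{-cN}-1/n$ such that, for every set $\mathcal X\subset[0,1]^d$ of at most $2d$ points,
\begin{equation}\label{eq:main}
\E\Big[\one_{\mathcal E}\max_{x\in\mathcal X}\max_{j\le d}|\widehat g_j(x)-g_j(x)|^2\Big]\le C\Big(\frac{\log(2d)}{n}\Big)^{2p/(2p+3)} .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
Under the conditions of Theorem \ref{thm:main}, the following hold.
\begin{itemize}
\item[(a)] Almost surely on $\mathcal E_0$, every vector field $\widetilde g$ with $\widetilde g_j\in\F_{\widetilde S_j}$ and $|\widetilde S_j|\le s$ that has $X_1,\ldots,X_N$ as solutions equals $g$ on $[0,1]^d$.
\item[(b)] $\E\big[\one_{\mathcal E}\max_{j,k}\|\widehat g_{jk}-g_{jk}\|_{L^2[0,1]}^2\big]\le Ch_n^{2p}$.
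\item[(c)] If $\|g_{jk}\|_{L^2[0,1]}\ge2\lambda$ whenever $k\in S_j$, then $S_j=\{k:\|\widehat g_{jk}\|_{L^2[0,1]}>\lambda\}$ for all $j$, with probability at least $\P(\mathcal E)-Ch_n^{2p}/\lambda^2$.
\end{itemize}
\end{corollary}

\begin{remark}
\rm Fix $d$ and a confidence level. Then $N$ can be held fixed while $m\to\infty$, and the squared error is of order $n^{-2p/(2p+3)}$, both pointwise and in $L^2$. This is the rate of Paul, Peng and Burman (2014) for $d=1$. An exceptional probability exponentially small in $N$ is unavoidable, because all $N$ trajectories may miss part of an axis.
\end{remark}

\subsection{A single trajectory}

Random initial states are not needed for identifiability if the system is smooth enough. Distances in $\R^d$ are taken in the maximum norm.

\begin{theorem}\label{thm:single}
Fix $d$, and suppose that {\bf A1}--{\bf A3} and {\bf A5} hold. There is an integer $r_0$, depending only on $d,D,\gamma_0,\gamma$ and a bound on $g$ and its first two derivatives, with the following property. If $p>r_0$, there is $\eta>0$, depending only on $d$, $D$ and the constants in {\bf A1}--{\bf A3}, such that the following holds. Let $X_1,\ldots,X_N$, with $N\ge1$, be any solutions on $[0,T]$ such that every point of $D^d$ is within $\eta$ of $\{X_i(t):i\le N,\ 0\le t\le T-1\}$. Then, with $C$ depending also on $d$,
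\begin{equation}\label{eq:single}
\sup_{[0,1]^d}|f|\le C\max_i\|f\circ X_i\|_{C^{r_0}[0,T-1/2]}\qquad\text{for all }f\in\F_{\{1,\ldots,d\}} .
\end{equation}
In particular, these solutions determine $g$ on $[0,1]^d$. Suppose they are observed at the times $Tv/m$, and apply the estimator after rescaling time. As $m\to\infty$, its error at each $x\in[0,1]^d$ is $O_P(n^{-(p-r_0)/(2p+3)})$.
\end{theorem}

\begin{remark}\label{rem:flat}
\rm Theorem \ref{thm:single} is false without {\bf A3}. Take an uncoupled system $X_k'=g_k(X_k)\ge c$, and let $H_k'=1/g_k$. Then $H_1(X_1)-H_2(X_2)$ is conserved. For every $\eta>0$, finitely many trajectories on which this quantity lies in $\eta\mathbb Z$ are $C\eta$-dense in $D^d$. The additive function $\sin(2\pi H_1(x_1)/\eta)-\sin(2\pi H_2(x_2)/\eta)$ vanishes on all of them.
\end{remark}

\section{Proofs}\label{sec:proofs}

Most of the work lies in proving (\ref{eq:stab}) for one set $S$ and a block of boundedly many trajectories.

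\begin{lemma}\label{lem:block}
Suppose that {\bf A1}--{\bf A4} hold. There is a constant $N_0$ such that, when $N=N_0$, the following holds for each $S$ with $|S|\le2s$. There is an event $\mathcal E_S$, determined by the initial states, with $\P(\mathcal E_S)\ge0.99$ and $\sup_{x,h}\E[\one_{\mathcal E_S}Z_S(x,h)^2]\le C$.
\end{lemma}

\subsection*{Proof of Lemma \ref{lem:block}}

Since $Z_S$ increases with $S$, we may assume $|S|\ge2$. Let $\bar S=S\cup\bigcup_{k\in S}S_k$. Then $|\bar S|\le2s(s+1)$, and the functions $g_k$ with $k\in S$ depend only on $x_{\bar S}$. For $f\in\F_S$, write $u_i=f\circ X_i$ and
\[
\N=h^p\|f\|_\F+h^{-1/2}\max_{i\le N_0}\|u_i\|_{h,*}.
\]
It suffices to bound $|f(x)|$ by a random multiple of $\N$. Appendix A shows that
\begin{equation}\label{eq:interp}
\max_i\sup_{[0,1/2]}|u_i|\le C\N,\qquad \mathcal U:=\max_i\|u_i\|_{L^2[0,1/2]}\le Ch^{1/4}\N .
\end{equation}
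The block will consist of boundedly many disjoint batches of trajectories, whose sizes are fixed as we go.

\medskip\noindent{\it Step 1: cores and cells.}
A \emph{core} is a closed cube $Q=\prod_{k\in\bar S}I_k\subset(0,1)^{\bar S}$ on which none of the $g_k$, $k\in S$, has a zero. By {\bf A3}, every nonempty open subset of $[0,1]^{\bar S}$ contains a core.

Let $z\in[0,1]^{\bar S}$ and $k\in S$ satisfy $g_k(z)\ne0$, and let $\tau\le1/4$ be small. The \emph{cell} at $(z,k)$ is the open cube $U\subset D^{\bar S}$ with centre $z-\tau g_k(z)e_k$ and half-side $\tau|g_k(z)|/8$. Its \emph{window} $\Lambda$ is the closed interval with centre $z_k$ and length $\tau|g_k(z)|$. Suppose a trajectory has $\theta_{\bar S}\in U$. Whatever its other initial coordinates, $X_{\bar S}(t)$ stays within $C\tau$ of $z$ for $t\le2\tau$. For small $\tau$ we thus have $|X_k'-g_k(z)|\le|g_k(z)|/8$ on $[0,2\tau]$. Hence $X_k$ crosses all of $\Lambda$, monotonically, during a closed subinterval of $(0,2\tau)$.

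\medskip\noindent{\it Step 2: contracting maps.}
Steps 2--5 concern one fixed core $Q$. The next lemma is proved in Appendix B.

\begin{lemma}\label{lem:weights}
There are $\kappa<1$ and smooth functions $\omega_k$ on $\R$, $k\in S$, bounded with all their derivatives, with the following property. For each $k\in S$ and $a\in I_k$ there is $z\in Q$ with $z_k=a$ such that, for all $l\in S\setminus\{k\}$, $z_l$ is interior to $I_l$ and
\begin{equation}\label{eq:lead}
e^{\omega_l(z_l)}|g_l(z)|<\kappa\, e^{\omega_k(z_k)}|g_k(z)| .
\end{equation}
\end{lemma}

Put $W_k(a)=\int_0^ae^{\omega_k}$. Through Step 5 we use $y=W_k(x_k)$ as the coordinate on the $k$th axis, and keep the names $I_k$, $\Lambda$ and $f_k$ for the transported objects. We distribute the constant term of $f$ so that $f=\sum_{k\in S}f_k$ and the $f_k$ have equal means over their intervals $I_k$. Still $\|f_k\|_{C^p}\le C\|f\|_\F$.

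At each pair $(z,k)$ given by Lemma \ref{lem:weights}, take a cell with $\tau$ so small that the following hold along its trajectories for $t\le2\tau$: (\ref{eq:lead}) persists, no $g_l$ with $l\in S$ comes close to zero, and $W_l(X_l)\in I_l$ for $l\in S\setminus\{k\}$. By compactness there is a finite family $\mathcal A$ of such cells, with data $(U_\alpha,\Lambda_\alpha,k_\alpha)$, such that the interiors of the windows with $k_\alpha=k$ cover $I_k$ for each $k$. Choose smooth $\chi_\alpha$ with values in $[0,1]$ and support interior to $\Lambda_\alpha$, so that $\sum_{k_\alpha=k}\chi_\alpha=1$ on $I_k$.

Let a trajectory start in the cell $\alpha$, and put $k=k_\alpha$. Let $t(y)$ be the time at which $W_k(X_k)$ crosses $y\in\Lambda_\alpha$, and let $G_l(y)=W_l(X_l(t(y)))\in I_l$. Then
\begin{equation}\label{eq:basic}
f_k(y)=u(t(y))-\sum_{l\in S\setminus\{k\}}f_l(G_l(y)),\qquad y\in\Lambda_\alpha .
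\end{equation}
By Appendix A, the first and second derivatives of $G_l$ in $(y,\theta_{\bar S})$ are continuous and bounded by $C$. Moreover,
\begin{equation}\label{eq:G}
c\le|\partial_yG_l|\le\kappa,\qquad |\partial G_l/\partial\theta_l|\ge c .
\end{equation}
The first bound comes from (\ref{eq:lead}). For the second, $\partial G_l/\partial\theta_l$ equals $W_l'$ times $\partial_{\theta_l}X_l-(g_l/g_k)\partial_{\theta_l}X_k=1+O(\tau)$, and we take $\tau$ small.

We extend $G_l$ to all $y\in\R$ without losing these bounds. Let $\varpi:\R\to\Lambda_\alpha$ be smooth, equal to the identity on the support of $\chi_\alpha$, and constant near $\pm\infty$, with $0\le\varpi'\le1$. Replace $G_l(y)$ by $G_l(\varpi(y))\pm\kappa(y-\varpi(y))$, with the sign of $\partial_yG_l$. The new map is a diffeomorphism of $\R$, and (\ref{eq:basic}) still holds on the support of $\chi_\alpha$.

\medskip\noindent{\it Step 3: the recursion.}
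For each $\alpha$, choose a density $\pi_\alpha$ with compact support in $U_\alpha$ that is a product of smooth univariate densities. By {\bf A4} and iterated conditioning, the law of $\theta_{i,\bar S}$ given the other coordinates dominates $c\sum_\alpha\pi_\alpha$. On an enlarged probability space we can therefore give the trajectories i.i.d.\ labels in $\mathcal A\cup\{0\}$ with two properties. Each $\alpha\in\mathcal A$ has probability $c$. Given the label $\alpha$ and the coordinates outside $\bar S$, the vector $\theta_{i,\bar S}$ has density $\pi_\alpha$.

Let $L$ and $R$ be integers, to be chosen. In a large enough batch, every label $\alpha$ occurs at least $LR$ times, with probability as close to one as we wish. On this event, use the labels to form $L$ disjoint groups, each containing $R$ trajectories of every label $\alpha$. For $r\ge1$, let $\mathcal B_r$ be the group numbered $r\bmod L$. Write $\E'$ for expectation given the labels and the initial coordinates outside $\bar S$. Write $k_i,\chi_i,t_i,G_{il}$ for the objects of Step 2 that belong to trajectory $i$.

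Let $\H=\bigoplus_{k\in S}L^2(I_k)$, with norm $\|\cdot\|_2$, and regard $f$ as an element of $\H$. For $y\in I_k$ define
\[
(A_ru)_k(y)=\frac1R\sum_{\substack{i\in\mathcal B_r\\k_i=k}}\chi_i(y)u_i(t_i(y)),\qquad
(P_r\phi)_k(y)=-\frac1R\sum_{\substack{i\in\mathcal B_r\\k_i=k}}\chi_i(y)\sum_{l\in S\setminus\{k\}}\phi_l(G_{il}(y)).
\]
Averaging (\ref{eq:basic}) gives $f=A_ru+P_rf$ for every $r$. With $P^{(r)}=P_1\cdots P_r$ and $P^{(0)}=I$, it follows that
\begin{equation}\label{eq:iter}
f=\sum_{r=0}^{J-1}P^{(r)}A_{r+1}u+P^{(J)}f\qquad(J\ge1).
\end{equation}
Changes of variable give, with constants independent of $R$,
\begin{equation}\label{eq:ops}
\|P_r\|\le C,\qquad \|A_ru\|_2\le C\,\mathcal U,\qquad |\langle\rho,A_ru\rangle|\le Ch^{1/2}\|\rho\|_h\,\N
\end{equation}
for $\rho\in\bigoplus_kH^1_0(I_k)$. For the last bound, let $y_i(t)=W_{k_i}(X_{ik_i}(t))$. The function $u_i$ is tested against $(\rho_{k_i}\chi_i)(y_i(t))\,|y_i'(t)|$ on the crossing interval. Extended by zero, this lies in $H^1_0[0,1]$ and has $\|\cdot\|_h$ norm at most $C\|\rho\|_h$.

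The norm of $P_r$ need not be less than one. What replaces this is the following estimate for the adjoint, proved in Appendix C.

\begin{lemma}\label{lem:corr}
There are $L$ and $C_*\ge2$, independent of $R$, such that the following hold for all $J\ge1$, $k\in S$ and $\psi\in L^2(I_k)$.
\begin{itemize}
\item[(a)] If $\int\psi=0$ and $\psi$ is supported in an interval of length $\ell$, then
\[
\E'\|P^{(J)*}\psi\|_2^2\le(C_*/R)^J\|\psi\|_2^2+C_*^J\,\ell\,\|\psi\|_1^2 .
\]
\item[(b)] If $\psi\in H^1_0(I_k)$, $0<h\le1$ and $\phi=|\psi|+h|\psi'|$, then $P^{(J)*}\psi\in\bigoplus_lH^1_0(I_l)$ and
\[
\E'\|P^{(J)*}\psi\|_h^2\le(C_*/R)^J\|\phi\|_2^2+C_*^J\|\phi\|_1^2 .
\]
\end{itemize}
\end{lemma}

Enlarge $C_*$ so that $\|P_r\|\le C_*$. Put $\epsilon=1/(8p+8)$ and $R=\lceil C_*^{1+2/\epsilon}\rceil$. For $0<\ell\le1$, let $J(\ell)$ be the least $J\ge1$ with $C_*^J\ge\ell^{-\epsilon}$. Then
\begin{equation}\label{eq:J}
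C_*^{J(\ell)}\le C_*\ell^{-\epsilon},\qquad (C_*/R)^{J(\ell)}\le\ell^2,\qquad C_*/R\le1/4 .
\end{equation}

\medskip\noindent{\it Step 4: a bound in $L^2$.}
For $q\ge0$, consider the $2^q$ orthonormal Haar functions of level $q$ on each $I_k$. Let $\Pi_q$ be the projection of $\H$ onto their span. Put
\[
\Gamma_q^2=\sum_\psi\|P^{(J)*}\psi\|_2^2,\qquad J=J(2^{-q}),
\]
where the sum runs over these functions. Each has $\|\psi\|_1^2\le C2^{-q}$. Lemma \ref{lem:corr}(a) and (\ref{eq:J}) give
\begin{equation}\label{eq:Gamma}
\E'\Gamma_q^2\le C2^q\big(2^{-2q}+2^{\epsilon q-2q}\big)\le C2^{-q/2}.
\end{equation}
From (\ref{eq:iter}) and (\ref{eq:ops}) we get $\|\Pi_qf\|_2\le C2^{\epsilon q}\mathcal U+\Gamma_q\|f\|_2$. We use this when $2^{-q}\ge h^{p+1}$. For larger $q$ we use the Lipschitz bound $\|\Pi_qf\|_2\le C2^{-q}\|f\|_\F$. Let $f^\circ=f-\sum_{q\ge q_0}\Pi_qf$ be the step function approximation at level $q_0$. Summing over $q$ and using (\ref{eq:interp}),
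\begin{equation}\label{eq:high}
\|f-f^\circ\|_2\le Ch^{-1/8}\mathcal U+Ch^{p+1}\|f\|_\F+\|f\|_2\sum_{q\ge q_0}\Gamma_q\le Ch^{1/8}\N+\|f\|_2\sum_{q\ge q_0}\Gamma_q .
\end{equation}

To control $f^\circ$, take a second batch, of $N_1$ trajectories. For a small fixed $\tau$ and $\phi\in\H$, let
\[
\mathcal Q_i(\phi)=\int_0^\tau\one\{X_{i,\bar S}(t)\in Q\}\Big(\sum_{k\in S}\phi_k(W_k(X_{ik}(t)))\Big)^2dt .
\]
If the trajectory meets $Q$ before time $\tau$, then each coordinate in $S$ is monotone on $[0,\tau]$ with speed at least $c$. Hence $\mathcal Q_i(\phi)\le C\|\phi\|_2^2$ always. Next, fix the initial coordinates outside $\bar S$ and a time $t\le\tau$. The map $\theta_{\bar S}\mapsto X_{\bar S}(t)$ differs from the identity by $O(\tau)$ in $C^1$. So it is a diffeomorphism with bounded Jacobian, and the preimage of $Q$ lies in $D^{\bar S}$. By {\bf A4}, the law of $X_{i,\bar S}(t)$ dominates $c$ times Lebesgue measure on $Q$. Centred functions of different coordinates are orthogonal on a product set. Therefore $\E\mathcal Q_i(\phi)\ge c\|\phi\|_2^2$ whenever the $\phi_k$ have equal means.

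The step functions of level $q_0$ with equal means form a finite-dimensional space. Apply Chebyshev's inequality to the matrix entries of $N_1^{-1}\sum_i\mathcal Q_i$ on this space. If $N_1$ is large in terms of $q_0$, this quadratic form is at least $(c/2)\|\phi\|_2^2$ there, with probability as close to one as we wish. Since $\mathcal Q_i(f)\le\mathcal U^2$, the triangle inequality then gives
\[
\|f^\circ\|_2\le C(\mathcal U+\|f-f^\circ\|_2),
\]
with $C$ independent of $q_0$ and $N_1$. Together with (\ref{eq:high}), this yields $\|f\|_2\le Ch^{1/8}\N+C\|f\|_2\sum_{q\ge q_0}\Gamma_q$. By (\ref{eq:Gamma}) and Markov's inequality, we can choose $q_0$ so that $C\sum_{q\ge q_0}\Gamma_q\le1/2$ with probability as close to one as we wish. We then choose $N_1$.

We have obtained an event $\mathcal E_Q$, of probability as close to one as we wish and not depending on $f$ or $h$, on which
\begin{equation}\label{eq:L2}
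\|f\|_2\le Ch^{1/8}\N\qquad\text{for all }f\in\F_S,\ 0<h\le1 .
\end{equation}

\medskip\noindent{\it Step 5: a pointwise bound on the core.}
Let $a\in I_k$. If $h>|I_k|$, then $|f_k(a)|\le C\|f\|_\F\le C\N$. Otherwise let $\psi(y)=h^{-1}K(\pm(y-a)/h)$, where $K$ is the kernel of Appendix A and the sign is chosen so that $\psi$ is supported in $I_k$. Then $|f_k(a)-\langle f,\psi\rangle|\le Ch^p\|f\|_\F$. Take $J=J(h)$ in (\ref{eq:iter}). By (\ref{eq:ops}) and (\ref{eq:L2}), on $\mathcal E_Q$ we have $|f_k(a)|\le\zeta_k(a,h)\N$, where
\[
\zeta_k(a,h)=C\Big(1+h^{1/2}\sum_{r=0}^{J-1}\|P^{(r)*}\psi\|_h+h^{1/8}\|P^{(J)*}\psi\|_2\Big).
\]
The function $\phi=|\psi|+h|\psi'|$ has $\|\phi\|_2^2\le C/h$ and $\|\phi\|_1\le C$. Lemma \ref{lem:corr}(b), (\ref{eq:J}) and Minkowski's inequality give
\[
(\E'\zeta_k(a,h)^2)^{1/2}\le C+C\sum_{r<J}\big(2^{-r}+h^{1/2}C_*^{r/2}\big)+Ch^{1/8}\big(h^{1/2}+h^{-\epsilon/2}\big)\le C .
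\]
Thus, on $\mathcal E_Q$ and for all $f$,
\begin{equation}\label{eq:core}
|f_k(a)|\le\zeta_k(a,h)\,\N,\qquad \sup_{a\in I_k,\,h}\E[\one_{\mathcal E_Q}\zeta_k(a,h)^2]\le C .
\end{equation}
Both $\mathcal E_Q$ and $\zeta_k$ depend only on the two batches assigned to $Q$.

\medskip\noindent{\it Step 6: from cores to the unit cube.}
Return to the original coordinates. Increments of $f_k$ do not depend on how the constant term is distributed. Fix $k\in S$ and $a\in[0,1]$. By {\bf A2}, the points $z\in[0,1]^{\bar S}$ with $z_k=a$ and $g_k(z)\ne0$ form a nonempty, relatively open part of that slice. For each $l$, the interiors of the $l$th sides of the cores form a dense open subset of $[0,1]$. So we can choose such a $z$ with every $z_l$, $l\in S\setminus\{k\}$, interior to the $l$th side of some core.

Take a cell at $(z,k)$ with $\tau$ so small that $X_l$ remains in that side up to time $2\tau$. Let $a',a''$ lie in its window, and let a trajectory from the cell cross them at times $t',t''$. Then
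\begin{equation}\label{eq:chain}
f_k(a')-f_k(a'')=u(t')-u(t'')-\sum_{l\in S\setminus\{k\}}\big\{f_l(X_l(t'))-f_l(X_l(t''))\big\}.
\end{equation}
For each $k$, the interiors of finitely many such windows cover $[0,1]$. Only finitely many cores are involved, and we give each its own batches. One further batch contains a trajectory from each of the new cells, with probability as close to one as we wish.

This last batch is independent of those of the cores. Hence (\ref{eq:interp}), (\ref{eq:core}) and Fubini's theorem bound the right side of (\ref{eq:chain}) by $\N$ times a variable that has bounded second moment on the good event. Chaining through boundedly many windows gives the same for every increment of $f_k$ on $[0,1]$. Finally, take a point $z^0$ in one of the cores and write
\[
f(x)=f(z^0)+\sum_{k\in S}\{f_k(x_k)-f_k(z^0_k)\}.
\]
The first term is controlled by (\ref{eq:core}). We obtain an event $\mathcal E'$, of probability at least $0.995$, with $\sup_{x,h}\E[\one_{\mathcal E'}Z_S(x,h)^2]\le C$.

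The event $\mathcal E'$ involves the auxiliary labels. To remove them, put $\mathcal E_S=\{\P(\mathcal E'\mid\theta_1,\ldots,\theta_{N_0})\ge1/2\}$. Then $\P(\mathcal E_S)\ge0.99$ and $\E[\one_{\mathcal E_S}Z_S^2]\le2\E[\one_{\mathcal E'}Z_S^2]$.

\medskip\noindent{\it Step 7: uniformity.}
After relabelling, $(g_k)_{k\in S}$ is a map on $\overline D^{\,\bar S}$ in one of boundedly many dimensions. It is bounded by $B$, is $B$-Lipschitz, and satisfies the inequalities of {\bf A2} and {\bf A3} for indices in $S$. Such maps form a compact set in the uniform norm. The cores, the weights $\omega_k$ and the cells were chosen using only these properties. What we require of them amounts to finitely many strict inequalities for the values of the $g_k$ on compact sets, so the same choices work on a uniform neighbourhood. The rest of the system enters only through the bounds of Appendix A. A finite subcover shows that $N_0$ and $C$ can be chosen independently of $g$, $S$ and $d$. \qed

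\subsection*{Proof of Proposition \ref{prop:stab}}

Form $M=\lfloor N/N_0\rfloor$ disjoint blocks. Call a block good for $S$ if its event $\mathcal E_S$ occurs. Let $\mathcal E_0$ be the event that, for every $S$, at most $M/4$ blocks fail to be good. There are at most $(2d)^{2s}$ sets $S$. Hence $\P(\mathcal E_0^c)\le(2d)^{2s}2^M(0.01)^{M/4}\le e^{-cN}$ when $N\ge C\log(2d)$.

Let $Z^*_{S,x}$ be the $\lceil M/2\rceil$th smallest of the constants $Z_S(x,h)$ computed from the individual blocks. Average (\ref{eq:stab}) over the $\lceil M/2\rceil$ best blocks and apply the Cauchy--Schwarz inequality. This gives $Z_S(x,h)\le CZ^*_{S,x}$ for the full sample.

If $\mathcal E_0$ occurs and $Z^*_{S,x}>z$, then at least $M/4$ good blocks have a constant exceeding $z$. By independence and Lemma \ref{lem:block}, for $z$ larger than a constant,
\[
\P\Big(\mathcal E_0,\ \max_{S,x}Z^*_{S,x}>z\Big)\le(2d)^{2s+1}2^M(C/z^2)^{M/4}\le(C'/z^2)^{M/4}\le(C'/z^2)^2 .
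\]
Here we used $M\ge4(2s+1)\log(2d)\ge8$. Integration in $z$ completes the proof. \qed

\subsection*{Proof of Theorem \ref{thm:main}}

Write $h=h_n$. Let $\mathcal E_1$ be the event of Lemma \ref{lem:pilot}, and put $\mathcal E=\mathcal E_0\cap\mathcal E_1$. We first show that on $\mathcal E_1$
\begin{equation}\label{eq:Rmin}
\min_\nu\mathcal R_{S,x}(\nu)\le CZh^p,\qquad Z=Z_S(x,h).
\end{equation}
Embed $\F_S$ in the product of $\F_S$ and the dual of $(H^1_0[0,1])^N$ by $f\mapsto(f,(f\circ X_i)_i)$. By (\ref{eq:stab}) and the Hahn--Banach theorem, there are $\widetilde\nu_i\in H^1_0[0,1]$ with
\[
\Big(\frac1N\sum_i\|\widetilde\nu_i\|_h^2\Big)^{1/2}\le Zh^{-1/2},\qquad
\Big|\frac1N\sum_i\int\widetilde\nu_if(X_i)-f(x)\Big|\le Zh^p\|f\|_\F\quad(f\in\F_S).
\]
Put $\nu_{iv}=\widetilde\nu_i(2v/m)$. Then $\|\nu_i-\widetilde\nu_i\|_2\le(2/m)\|\widetilde\nu_i'\|_2$ and $|\nu|_1\le Zh^{-3/2}$. Since $1/m\le n^{-1/2}\le h^{p+3/2}$, we also have $|\nu|_0\le CZh^{-1/2}$. Replacing $\widetilde\nu$ by $\nu$ changes the bias by at most $2Zh^{-3/2}/m\le2Zh^p$ when $\|f\|_\F\le1$. Replacing $X_i$ by $\widehat X_i$ changes it by at most $\delta_n|\nu|_0\le CZh^p$. This proves (\ref{eq:Rmin}).

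Now let $S\supset S_j$. By (\ref{eq:model}) and summation by parts,
\[
\widehat g_j^S(x)=\frac1N\sum_i\int_0^1\widehat\nu_i\,g_j(X_i)\,dt+\frac1N\sum_i\sum_{v=0}^{m/2}(\widehat\nu_{iv}-\widehat\nu_{i,v+1})\,\varepsilon_{i,2v,j}.
\]
Condition on the initial states and the observations with odd index. This fixes $\widehat\nu$, $\mathcal E$ and the $Z_S$. The second sum is then $\sigma(2/n)^{1/2}|\widehat\nu|_1\,\xi_{j,S,x}$, where $\xi_{j,S,x}$ is sub-Gaussian with parameter one. Also $n^{-1/2}=h^{p+3/2}/\sqrt{\log(2d)}$. On $\mathcal E_1$ we conclude that
\begin{equation}\label{eq:oracle}
|\widehat g_j^S(x)-g_j(x)|\le C\,\mathcal R_{S,x}(\widehat\nu)\Big(1+\frac{|\xi_{j,S,x}|}{\sqrt{\log(2d)}}\Big)\le Ch^pZ_S(x,h)\Big(1+\frac{|\xi_{j,S,x}|}{\sqrt{\log(2d)}}\Big).
\end{equation}

Let $\Omega_{j,x}$ be the maximum of the left side over $S\supset S_j$ with $|S|\le2s$. At $S=S_j$ the criterion (\ref{eq:select}) is at most $2\Omega_{j,x}$. Hence $|\widehat g_j^{\widehat S}(x)-\widehat g_j^{\widehat S\cup S_j}(x)|\le2\Omega_{j,x}$, and so $|\widehat g_j(x)-g_j(x)|\le3\Omega_{j,x}$. There are at most $(2d)^{2s+2}$ triples $(j,S,x)$, so the conditional expectation of $\max\xi_{j,S,x}^2$ is at most $C\log(2d)$. Proposition \ref{prop:stab} now gives (\ref{eq:main}). \qed

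\subsection*{Proof of Corollary \ref{cor:main}}

By Fatou's lemma, almost surely on $\mathcal E_0$ we have $\liminf_{q\to\infty}Z_S(x,1/q)<\infty$ for all $|S|\le 2s$ and all rational $x\in[0,1]^d$. The function $f=\widetilde g_j-g_j$ vanishes along the trajectories. So (\ref{eq:stab}) gives $f(x)=0$ at rational points, and (a) follows by continuity. For (b), apply (\ref{eq:main}) with $\mathcal X=\{0,ae_1,\ldots,ae_d\}$ and integrate over $a$. Part (c) follows from (b) by Markov's inequality. \qed

\subsection*{Proof of Theorem \ref{thm:single}}

Take $S=\bar S=\{1,\ldots,d\}$, with the finitely many cores and cells of Steps 2, 6 and 7 above. Choose $r_0\ge1$ so that $(d-1)\kappa^{r_0}\le1/2$ for every core. If $\eta$ is small, each cell contains a state $X_i(t)$ with $t\le T-1$. The continuation of that solution satisfies (\ref{eq:basic}) or (\ref{eq:chain}). Let $\mathcal V$ be the maximum on the right of (\ref{eq:single}).

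Fix a core, and use the coordinates and normalization of Step 2. Let $\|f\|_{(r)}=\max_k\|f_k\|_{C^r(I_k)}$ and $M_r=\max_k\sup_{I_k}|f_k^{(r)}|$. Differentiating (\ref{eq:basic}) $r_0$ times gives
\[
M_{r_0}\le C\mathcal V+\tfrac12M_{r_0}+C\|f\|_{(r_0-1)} .
\]
For every $\beta>0$ we have the interpolation inequality $\|f\|_{(r_0-1)}\le\beta M_{r_0}+C_\beta\|f\|_{(0)}$. Hence $\|f\|_{(r_0)}\le C\mathcal V+C\|f\|_{(0)}$, with $C$ independent of $\eta$.

Every point of $Q$ is within $2\eta$ of an observed state in $Q$. Since the $f_k$ have equal means,
\[
\|f\|_{(0)}\le C\sup_Q|f|\le C\mathcal V+C\eta\|f\|_{(1)} .
\]
For small $\eta$ these two bounds give $\|f\|_{(0)}\le C\mathcal V$. Chaining with (\ref{eq:chain}) proves (\ref{eq:single}).

For the rate, let the constants depend also on $N$ and $T$, and rescale time to $[0,1]$. By (\ref{eq:single}) and (\ref{eq:deriv}) of Appendix A, $Z_S(x,h)\le Ch^{-r_0}$ for small $h$. The derivation of (\ref{eq:oracle}) used only {\bf A1}, {\bf A5}, $N\le m$ and $\delta_n\le Ch_n^{p+1/2}$, and the last two hold for large $m$. The error is therefore $O_P(h_n^{p-r_0})$. \qed

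\section{Applications}\label{sec:appl}

\subsection*{Regulatory networks}

Suppose that every node has a parent other than itself, and that $|g_{jk}'|\ge b>0$ on $[0,1]$ whenever $k\in S_j$ and $k\neq j$. Thus each regulator either activates or represses its target. Suppose also that, for every pair $k\ne l$, some third node $j$ is a parent of exactly one of them. Then {\bf A2} and {\bf A3} hold with
\[
\gamma_0=b/2,\qquad \gamma(\rho)=(b\rho/8)^4,
\]
whatever the value of $d$.

The value of $\gamma_0$ is immediate. For {\bf A3}, each of the sets $\{|g_k|<b\rho/8\}$ and $\{|g_l|<b\rho/8\}$ fills at most a quarter of a cube $V$ of side $\rho$. Choose $z\in V$ outside both. Let $x\in V$ differ from $z$ only in coordinate $j$, by $\rho/2$. If $j$ is a parent of $k$, then
\begin{equation}\label{eq:example}
\Delta_{kl}(V)\ge|g_k(z)|\,g_l(z)^2\,|g_k(x)-g_k(z)|\ge(b\rho/8)^4 .
\end{equation}
The other case is symmetric.

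On such graphs, with weights bounded above and away from zero, this covers the neural networks $X_j'=-X_j+\sum_kw_{jk}\tanh X_k$. It also covers Lotka--Volterra systems in logarithmic coordinates, $X_j'=r_j+\sum_kw_{jk}e^{X_k}$. For {\bf A1}, the components are truncated outside a bounded set containing the trajectories. Theorem \ref{thm:main} recovers these systems, without knowledge of their functional form, from $O(\log d)$ experiments.

\subsection*{One damped oscillation}

Consider the Li\'enard system $x'=y-x^2-\mu x$, $y'=-x$, with $0\le\mu\le1$. Take a closed square in the region $y>x^2-1/2$ that avoids the origin, and identify it with $\overline D^{\,2}$ by an affine change of each coordinate. The ratio of the velocities is not a product on any open set. By compactness, {\bf A2} and {\bf A3} hold uniformly in $\mu$.

The function $H=e^{-2y}(y-x^2+1/2)$ satisfies $H'=2\mu x^2e^{-2y}$ along solutions. For $\mu=0$, its level sets with $0<H<1/2$ are closed orbits. For $\mu>0$, a solution started at a small positive level of $H$ tends to the origin, by LaSalle's principle. It passes through every level that meets the square, and then follows the corresponding closed orbit for a full period to within $O(\mu)$. For small $\mu$, a finite piece of this solution is therefore $\eta$-dense in the square. By Theorem \ref{thm:single}, after truncation as above, one record of the oscillation determines the system on $[0,1]^2$ among all sufficiently smooth additive systems.

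\section{Discussion}\label{sec:discussion}

We now show that Theorem \ref{thm:main} is optimal in both the rate and the number of trajectories. Let $d\ge3$. Let $\mathcal G$ be the class defined by {\bf A1}--{\bf A3} with $s\ge1$, $B\ge4$, $\gamma_0\le1$ and $\gamma(\rho)\le\rho/4$. Take the initial states uniform on $(-1,2)^d$ and the noise $N(0,\sigma^2I)$. The infima below are over all estimators, including those that know the initial states.

\begin{theorem}\label{thm:lower}
\begin{itemize}
\item[(a)] Suppose that $N\le m$ and $\log(2d)/n$ is sufficiently small. At $x=(1/2,\ldots,1/2)$,
\[
\inf_{\widetilde g}\sup_{g\in\mathcal G}\P\Big(\max_j|\widetilde g_j(x)-g_j(x)|\ge c\,\{\log(2d)/n\}^{p/(2p+3)}\Big)\ge\frac12 .
\]
Moreover, $\inf_{\widetilde g}\sup_{g\in\mathcal G}\P\big(\|\widetilde g_{12}-g_{12}\|_{L^2[0,1]}\ge cn^{-p/(2p+3)}\big)\ge1/2$.
\item[(b)] Suppose that $2^N\le d$. At $x=(1/4,\ldots,1/4)$, for every $m$ and even without noise,
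\[
\inf_{\widetilde g}\sup_{g\in\mathcal G}\P\Big(\max_j|\widetilde g_j(x)-g_j(x)|\ge c\Big)\ge\frac14 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $g^0_j(x)=2+\sin x_{j+1}$, with indices modulo $d$. We perturb $g_j^0$ by $\Psi'(x_{j+1})$, where $\Psi\in C_c^\infty(0,1)$ and $\|\Psi'\|_{C^p}$ is small. All velocities remain at least one, and each component has derivative at least $1/4$ on $[0,1]$. For $k\ne l$, one of $k+1$ and $l+1$ lies outside $\{k,l\}$. The first inequality in (\ref{eq:example}), with $x$ and $z$ differing by $\rho$ in that coordinate, shows that the perturbed systems lie in $\mathcal G$.

(a) Perturb equation $j$ only. Let $\widetilde X$ and $X$ be the perturbed and unperturbed solutions from $\theta$. Integration by parts gives
\[
F(t):=\int_0^t\Psi'(\widetilde X_{j+1})=\bigg[\frac{\Psi(\widetilde X_{j+1})}{\widetilde X_{j+1}'}\bigg]_0^t+\int_0^t\frac{\Psi(\widetilde X_{j+1})\widetilde X_{j+1}''}{(\widetilde X_{j+1}')^2}.
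\]
The field $g^0$ is 1-Lipschitz in the Euclidean norm. By Gronwall's lemma,
\begin{equation}\label{eq:pert}
|\widetilde X(t)-X(t)|_2\le|F(t)|+e\int_0^t|F|\le C\big\{|\Psi(\widetilde X_{j+1}(t))|+|\Psi(\theta_{j+1})|+\|\Psi\|_1\big\}.
\end{equation}
The Kullback--Leibler divergence between the two laws of the data and initial states is
\[
\frac{N}{2\sigma^2}\,\E\sum_v|\widetilde X(v/m)-X(v/m)|_2^2 .
\]

We use the following consequence of Theorem 2.5 of Tsybakov (2009). Suppose that $M+1\ge3$ hypotheses are pairwise $2\delta$ apart. Suppose also that their divergences from the first are at most $\alpha\log M$, for a sufficiently small absolute constant $\alpha$. Then every estimator errs by at least $\delta$ with probability at least $1/2$ under one of them.

Fix $\Psi_0\in C_c^\infty(-1,1)$ with $\Psi_0'(0)=1$. Take $h=h_n$ and $\Psi=\lambda h^{p+1}\Psi_0((\cdot-1/2)/h)$, with $\lambda$ small. Since $mh\ge1$, the first term on the right of (\ref{eq:pert}) is nonzero at no more than $3mh$ observation times. The second is nonzero with probability at most $h$, and the third is $O(\lambda h^{p+2})$. So the divergence is at most $C\lambda^2nh^{2p+3}=C\lambda^2\log(2d)$. The $d$ choices of $j$, together with $g^0$, are pairwise $\lambda h^p$ apart at $x$. This proves the first claim.

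For the second claim, take $j=1$ and $h=n^{-1/(2p+3)}$. Let $\Psi$ be a sum over a subset of about $1/(4h)$ disjoint translates of $\lambda h^{p+1}\Psi_0(\cdot/h)$. By (\ref{eq:pert}), the divergence is at most $C\lambda^2nh^{2p+2}=C\lambda^2/h$. The Varshamov--Gilbert bound (Tsybakov, 2009, Lemma 2.9) gives $e^{c/h}$ subsets, including the empty one, whose components are pairwise $c\lambda h^p$ apart in $L^2$.

(b) Fix $\Psi\in C_c^\infty(0,1/2)$, small, with $\Psi'(1/4)\ne0$. Perturb each equation independently with probability $1/2$. With probability $1-(1-2^{-N})^d\ge1-1/e$, some coordinate $k$ starts above $1/2$ in all $N$ trajectories. That coordinate increases, so the data do not depend on whether equation $k-1$ was perturbed. Any estimator then errs by at least $|\Psi'(1/4)|/2$ in $g_{k-1}(x)$ with conditional probability at least $1/2$.
\end{proof}

Additivity cannot be weakened to allow nonparametric interactions. Finitely many trajectories of finite length miss an open subset of the $(x_k,x_l)$ square. A smooth function supported there can be added to any equation without changing them.

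Some questions remain. Our constants come from a compactness argument and are not explicit, and we have not studied the estimator numerically. We do not know whether {\bf A3} can be removed from Theorem \ref{thm:main}, or whether the loss $r_0$ in Theorem \ref{thm:single} is necessary for typical trajectories. Theorem \ref{thm:lower} shows that the factor $\log d$ is needed for the pointwise loss, but not that it is needed in Corollary \ref{cor:main}(b).

\section{Appendix}

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{Appendix A: Properties of the trajectories}

By {\bf A1}, $g$ and its derivatives up to order $p$ are bounded by $B$ as multilinear maps in the maximum norm. Apply Gronwall's lemma to the first and second variational equations. The flow $X(t;\theta)$ is $C^2$, its first and second derivatives in $(t,\theta)$ are bounded by $C$ for $t\le1$, and $\partial_\theta X=I+O(t)$. Repeated differentiation of the equation bounds the time derivatives of orders $1$ to $p+1$. Hence $\|f\circ X_i\|_{C^p[0,1]}\le C\|f\|_\F$. None of these constants depends on $d$.

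Fix $K\in C_c^\infty(0,1/2)$ with $\int K=1$ and $\int t^rK(t)\,dt=0$ for $1\le r<p$. Put $K_b=b^{-1}K(\cdot/b)$ for $0<b\le1$. For $u=u_i$ and $t\le1/2$, let $u_b(t)=\int K_b(t'-t)u(t')\,dt'$. Taylor's theorem gives $|u-u_b|\le Cb^p\|f\|_\F$. Since $\|K_h(\cdot-t)\|_h\le Ch^{-1/2}$, the choice $b=h$ proves the first bound in (\ref{eq:interp}).

For $\nu\in L^2[0,1/2]$ we have $\int\nu u_b=\int(K_b*\nu)u$. Here $K_b*\nu\in H^1_0[0,1]$, and $\|K_b*\nu\|_h\le C(h/b)\|\nu\|_2$ when $b\le h$. Therefore
\[
\|u\|_{L^2[0,1/2]}\le C\{h^{3/2}/b+(b/h)^p\}\,\N .
\]
The choice $b=h^{5/4}$ proves the second bound in (\ref{eq:interp}). Applying the first argument to $u^{(r)}$ and integrating by parts $r$ times gives
\begin{equation}\label{eq:deriv}
|u^{(r)}(t)|\le Ch^{-r}\big(h^p\|f\|_\F+h^{-1/2}\|u\|_{h,*}\big),\qquad r<p,\quad 0\le t\le1-h/2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:pilot}]
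Let $M_1$ be the number of bins. Each contains about $m/(2M_1)$ equally spaced points, and this number is large. So the normalized Gram matrix of the rescaled monomials has eigenvalues in $[c,C]$. The bias is $O(M_1^{-p-1})$ by Taylor's theorem. The random parts of the at most $Cnd$ fitted coefficients are sub-Gaussian with variance parameter $CM_1/m$. A union bound gives the first claim. For the second, use $\log(nd)\le C\log(2d)\log m$ to get
\[
(\delta_n/h_n^{p+1/2})^{2p+3}\le C(N\log m)^{p+1}m^{-1/2}\le C .\qedhere
\]
\end{proof}

\subsection*{Appendix B: Proof of Lemma \ref{lem:weights}}

The functions $\varphi_k=\log|g_k|$, $k\in S$, are Lipschitz on $Q$. For $\omega=(\omega_k)_{k\in S}$ with $\omega_k\in C(I_k)$, define
\[
(\Phi\omega)_k(a)=\min_{z\in Q,\ z_k=a}\ \max_{l\in S\setminus\{k\}}\{\varphi_l(z)-\varphi_k(z)+\omega_l(z_l)\}.
\]
The map $\Phi$ preserves order and commutes with adding a common constant. Hence it is 1-Lipschitz in the uniform norm. Each $(\Phi\omega)_k$ is Lipschitz with a constant independent of $\omega$, because $z_k$ can be moved while the other coordinates stay fixed.

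For $0<\delta<1$, let $\omega^\delta$ be the fixed point of the contraction $(1-\delta)\Phi$. Then $\delta\|\omega^\delta\|_\infty\le(1-\delta)\|\Phi0\|_\infty$, and so $\|\omega^\delta-\Phi\omega^\delta\|_\infty\le C$. Each $\omega^\delta_k$ has oscillation at most $C$. With $M_k=\max\omega_k^\delta$, it follows that $|M_k-\max_{l\ne k}M_l|\le C$ for all $k$. Thus every $M_k$ is within $C$ of $M=\max_lM_l$. The functions $\omega^\delta-M$ are therefore bounded and uniformly Lipschitz, and
\[
\omega^\delta-M=(1-\delta)\Phi(\omega^\delta-M)-\delta M .
\]
Letting $\delta\to0$ along a subsequence, we obtain a continuous $\omega$ and a real $\lambda$ with $\Phi\omega=\omega+\lambda$.

We claim that $\lambda<0$. For $k\ne l$, consider the closed set of $z\in Q$ on which $\varphi_k(z)+\omega_k(z_k)=\varphi_l(z)+\omega_l(z_l)$. If it contained a cube, then $g_k/g_l$ would equal $\pm e^{\omega_l(z_l)-\omega_k(z_k)}$ there, with a constant sign. This contradicts {\bf A3}. So these finitely many sets are nowhere dense, and at some $z\in Q$ the numbers $\varphi_k(z)+\omega_k(z_k)$ are all distinct. If $k$ is the index of the largest, then $\omega_k(z_k)+\lambda=(\Phi\omega)_k(z_k)<\omega_k(z_k)$. This proves the claim.

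For each $k$ and $a$, a minimizer $z$ in the definition of $(\Phi\omega)_k(a)$ satisfies
\[
\varphi_l(z)+\omega_l(z_l)\le\varphi_k(z)+\omega_k(a)+\lambda\qquad\text{for all }l\in S\setminus\{k\}.
\]
Take $\kappa=e^{\lambda/2}$. The remaining slack lets us replace the $\omega_k$ by smooth uniform approximations, and then move each $z_l$ with $l\ne k$ into the interior of $I_l$. \qed

\subsection*{Appendix C: Proof of Lemma \ref{lem:corr}}

Constants in this proof do not depend on $R$ or $J$. A \emph{word} is a sequence $w=((i_1,l_1),\ldots,(i_J,l_J))$ with $i_r\in\mathcal B_r$, $k_{i_r}=l_{r-1}$ and $l_r\in S\setminus\{l_{r-1}\}$, where $l_0=k$. There are at most $(CR)^J$ words. Put
\[
G_{w,r}=G_{i_rl_r}\circ\cdots\circ G_{i_1l_1},\qquad G_w=G_{w,J},\qquad \chi_w=\prod_{r=1}^J\chi_{i_r}\circ G_{w,r-1},
\]
where $G_{w,0}$ is the identity. For a diffeomorphism $G$, let $G_*\psi=(\psi/|G'|)\circ G^{-1}$. The $l$th component of $P^{(J)*}\psi$ is
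\begin{equation}\label{eq:adj}
(-R)^{-J}\sum_{w:\ l_J=l}(G_w)_*(\chi_w\psi).
\end{equation}
Each term is supported in $I_l$. By (\ref{eq:G}) and the chain rule, $|G_w'|\ge C^{-J}$. The first and second derivatives of $G_{w,r}$ and of its inverse, in $y$ and in any one initial coordinate from $\bar S$, are at most $C^J$. So are the first derivatives of $\chi_w$.

\medskip\noindent{\it Transversality.}
Let $w\ne w'$ be words with the same final coordinate. Let $r$ be the last position at which their letters differ. Then $l_r=l_r'$. For $r=J$ this is the hypothesis, and for $r<J$ both equal $k_{i_{r+1}}$. Hence $i_r\ne i'_r$. Let $\vartheta$ be coordinate $l_r$ of the initial state of trajectory $i_r$.

Among the first $r$ positions, trajectory $i_r$ occurs at position $r$ of $w$. Otherwise it can occur, in either word, only at positions $r-L,r-2L,\ldots$. Every later map contracts by the factor $\kappa$. By (\ref{eq:G}), for all $y,y'\in\R$ and all initial states in their cells,
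\[
|\partial_\vartheta G_{w,r}(y)-\partial_\vartheta G_{w',r}(y')|\ge c-\frac{2C\kappa^L}{1-\kappa}\ge\frac c2 ,
\]
once $L$ is large enough. This fixes $L$.

The common final letters cancel in $\Xi=G_{w'}^{-1}\circ G_w=G_{w',r}^{-1}\circ G_{w,r}$. Differentiate the identity $G_{w',r}(\Xi)=G_{w,r}(y)$ in $\vartheta$, and use $|G_{w',r}'|\le1$. We obtain
\begin{equation}\label{eq:trans}
|\partial_\vartheta\Xi|\ge c/2,\qquad |\partial_\vartheta\Xi|+|\partial^2_\vartheta\Xi|\le C^J .
\end{equation}

\medskip\noindent{\it Off-diagonal terms.}
A change of variable gives
\[
\big\langle(G_w)_*(\chi_w\psi),(G_{w'})_*(\chi_{w'}\psi)\big\rangle=\int\psi(y)\,b(y,\vartheta)\,\psi(\Xi(y,\vartheta))\,dy,\qquad b=\frac{\chi_w(y)\chi_{w'}(\Xi)}{|G_{w'}'(\Xi)|},
\]
where $|b|+|\partial_\vartheta b|\le C^J$. Given the labels and all other initial coordinates, $\vartheta$ has a smooth density $\pi$ with compact support in a side of its cell. By (\ref{eq:trans}), $\vartheta\mapsto\Xi(y,\vartheta)$ is strictly monotone on that side. Integrating over $\vartheta$ and substituting $y'=\Xi(y,\vartheta)$ turns the inner product into
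\[
\iint\psi(y)\,\mathcal K(y,y')\,\psi(y')\,dy\,dy' .
\]
Here $\mathcal K(y,y')=\pi b/|\partial_\vartheta\Xi|$ at the unique $\vartheta$ with $\Xi(y,\vartheta)=y'$, and $\mathcal K=0$ if there is none. By (\ref{eq:trans}), and because $\pi$ vanishes near the ends of the side, $\mathcal K$ is bounded by $C^J$ and is $C^J$-Lipschitz in $y'$.

Under the hypothesis of (a) we may subtract from $\mathcal K(y,y')$ its value at a fixed $y'$ in the support of $\psi$. This gives
\begin{equation}\label{eq:off1}
\big|\E'\big\langle(G_w)_*(\chi_w\psi),(G_{w'})_*(\chi_{w'}\psi)\big\rangle\big|\le C^J\ell\,\|\psi\|_1^2 .
\end{equation}
The same computation without the cutoffs gives, for $\phi\ge0$,
\begin{equation}\label{eq:off2}
\E'\langle(G_w)_*\phi,(G_{w'})_*\phi\rangle\le C^J\|\phi\|_1^2 .
\end{equation}

\medskip\noindent{\it Conclusion.}
Expand the squared norm of (\ref{eq:adj}). There are at most $(CR)^J$ diagonal terms, each at most $R^{-2J}C^J\|\psi\|_2^2$. There are at most $(CR)^{2J}$ off-diagonal terms, each with the factor $R^{-2J}$ and bounded by (\ref{eq:off1}). This proves (a).

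For (b), each term of (\ref{eq:adj}) lies in $H^1(\R)$ and is supported in $I_l$. Its derivative is given by $\{(G_w)_*(\chi_w\psi)\}'=(G_w)_*\{(\chi_w\psi/G_w')'\}$. Hence, pointwise,
\[
|(G_w)_*(\chi_w\psi)|+h\,|\{(G_w)_*(\chi_w\psi)\}'|\le C^J(G_w)_*\phi .
\]
The same expansion, with (\ref{eq:off2}) in place of (\ref{eq:off1}), proves (b). \qed

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Blaschke, W. and Bol, G. (1938). \emph{Geometrie der Gewebe}. Springer.
\item Brunel, N. J.-B., Clairon, Q. and d'Alch\'e-Buc, F. (2014). Parametric estimation of ordinary differential equations with orthogonality conditions. \emph{J. Amer. Statist. Assoc.} 109, 173--185.
\item Buja, A., Hastie, T. and Tibshirani, R. (1989). Linear smoothers and additive models. \emph{Ann. Statist.} 17, 453--510.
\item Chen, S., Shojaie, A. and Witten, D. M. (2017). Network reconstruction from high-dimensional ordinary differential equations. \emph{J. Amer. Statist. Assoc.} 112, 1697--1707.
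\item Dai, X. and Li, L. (2022). Kernel ordinary differential equations. \emph{J. Amer. Statist. Assoc.} 117, 1711--1725.
\item Donoho, D. L. (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.} 22, 238--270.
\item Gaubert, S. and Gunawardena, J. (2004). The Perron--Frobenius theorem for homogeneous, monotone functions. \emph{Trans. Amer. Math. Soc.} 356, 4931--4950.
\item Hall, P. and Ma, Y. (2014). Quick and easy one-step parameter estimation in differential equations. \emph{J. R. Stat. Soc. B} 76, 735--748.
\item Henderson, J. and Michailidis, G. (2014). Network reconstruction using nonparametric additive ODE models. \emph{PLoS ONE} 9, e94003.
\item Henneuse, H. (2025). On vector field reconstruction from noisy ODE in high ambient dimension. arXiv:2503.08355.
\item Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35, 454--466.
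\item Niranda, P., McKenney, P. T. and Fu, G. (2026). Reconstruction of Enhanced Causal Omnidirectional Network (RECON). arXiv:2607.21833.
\item Paul, D., Peng, J. and Burman, P. (2014). Nonparametric estimation of dynamics of monotone trajectories. arXiv:1408.5339.
\item Peres, Y. and Schlag, W. (2000). Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions. \emph{Duke Math. J.} 102, 193--251.
\item Peres, Y. and Solomyak, B. (1996). Absolute continuity of Bernoulli convolutions, a simple proof. \emph{Math. Res. Lett.} 3, 231--239.
\item Pinkus, A. (2015). \emph{Ridge Functions}. Cambridge University Press.
\item Pollicott, M. and Simon, K. (1995). The Hausdorff dimension of $\lambda$-expansions with deleted digits. \emph{Trans. Amer. Math. Soc.} 347, 967--983.
\item Raskutti, G., Wainwright, M. J. and Yu, B. (2012). Minimax-optimal rates for sparse additive models over kernel classes via convex programming. \emph{J. Mach. Learn. Res.} 13, 389--427.
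\item Sch\"otz, C. (2024). Nonparametric estimation of ordinary differential equations: Snake and Stubble. arXiv:2407.14989.
\item Sch\"otz, C. and Siebel, M. (2024). Lower bounds for nonparametric estimation of ordinary differential equations. arXiv:2407.14993.
\item Shumaylov, Z., Zaika, P., Scholl, P., Kutyniok, G., Horesh, L. and Sch\"onlieb, C.-B. (2025). When is a system discoverable from data? Discovery requires chaos. arXiv:2511.08860.
\item Sternfeld, Y. (1989). Hilbert's 13th problem and dimension. \emph{Lecture Notes in Math.} 1376, 1--49. Springer.
\item Stone, C. J. (1985). Additive regression and other nonparametric models. \emph{Ann. Statist.} 13, 689--705.
\item Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 389--434.
\item Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\item Wu, H., Lu, T., Xue, H. and Liang, H. (2014). Sparse additive ordinary differential equations for dynamic gene regulatory network modeling. \emph{J. Amer. Statist. Assoc.} 109, 700--716.
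\item Zhang, N., Nanshan, M. and Cao, J. (2022). A joint estimation approach to sparse additive ordinary differential equations. arXiv:2208.08714.
\end{list}}

\end{document}
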